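\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ITP}{\mathrm{ITP}}
\newcommand{\sch}{\textsf{\textup{SCH}}}
\newcommand{\zfc}{\textsf{\textup{ZFC}}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\s}{\subseteq}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}

\title[The ineffable tree property below a failure of SCH]{The ineffable tree property below a failure of the singular cardinal hypothesis with an arbitrary gap}
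\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be an extendible cardinal, and assume that some indestructibly supercompact cardinal above $\mu$ is a limit of indestructibly supercompact cardinals. Given $1\le\gamma<\mu$, we construct a generic extension in which $\mu$ is a strong limit cardinal of cofinality $\omega$, $2^\mu>\mu^{+\gamma}$, and there is a successor cardinal $\kappa<\mu$ such that $\ITP(\kappa,\lambda)$ holds for every $\lambda\ge\kappa$. Thus neither the strong tree property nor the ineffable tree property at $\kappa$ implies the singular cardinal hypothesis above $\kappa$. This answers a question of Hachtman and Sinapova and of Cummings, Hayut, Magidor, Neeman, Sinapova and Unger.
\end{abstract}

\maketitle

\section{Introduction}

A regular cardinal $\kappa$ has the tree property if every tree of height $\kappa$ with levels of size less than $\kappa$ has a cofinal branch. Magidor asked whether all regular cardinals above $\aleph_1$ can have this property at once. By a theorem of Specker, a model of this must violate the singular cardinal hypothesis ($\sch$) at every singular strong limit cardinal $\mu$. Much work has therefore gone into combining tree properties with failures of $\sch$. Neeman \cite{Nee} obtained the tree property at $\mu^+$ together with $2^\mu>\mu^+$, and Sinapova \cite{Sin} obtained it at both $\mu^+$ and $\mu^{++}$. Poveda \cite{Pov} extended her theorem to arbitrary cofinalities and arbitrarily large values of $2^\mu$. More recently, Cummings, Hayut, Magidor, Neeman, Sinapova and Unger \cite{Long} obtained the tree property at all regular cardinals in $[\aleph_2,\aleph_{\omega^2+3}]$, with $\aleph_{\omega^2}$ strong limit.

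The tree property has two strengthenings that concern trees indexed by $\Pow_\kappa(\lambda)$, for all $\lambda\ge\kappa$. They are the strong tree property and the ineffable tree property $\ITP(\kappa)$. By theorems of Jech and Magidor, for inaccessible $\kappa$ they are equivalent to strong compactness and supercompactness, respectively. Both can also hold at successor cardinals \cite{Wei,HS20}, and $\ITP(\mu^+)$ is compatible with the failure of $\sch$ at $\mu$ \cite{Ineff}. In that model, however, $\sch$ fails \emph{below} the cardinal with $\ITP$. Failures above it are a different matter, since Solovay \cite{Sol} proved that $\sch$ holds above a strongly compact cardinal. The following question appears in \cite{HS19} and \cite{Ineff}; see also \cite[Question 1.3]{LH} and \cite[Question 1.1]{Adk}.

\begin{question}\label{MainQuestion}
Let $\kappa\ge\aleph_2$ be regular. Does $\ITP(\kappa)$, or the strong tree property at $\kappa$, imply $\sch$ above $\kappa$?
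\end{question}

A positive answer would show that these properties cannot hold at all regular cardinals above $\aleph_1$, and the available evidence pointed that way. Work of Viale \cite{Via} and Krueger \cite{Kru} shows that the stronger principle $\mathrm{ISP}(\kappa)$ implies $\sch$ above $\kappa$. Lambie-Hanson \cite{LH} derived the same conclusion from a narrow system property which, as he observes, holds in the known models of the strong tree property. In the other direction, Hachtman and Sinapova \cite{HS19} forced a failure of a strong form of $\sch$ across a cardinal with $\ITP$.

We show that the answer is negative. Call $\theta$ \emph{indestructible} if it is supercompact in every extension by a $\theta$-directed closed forcing.

\begin{theo}[Main Theorem]\label{Main}
Let $\mu$ be extendible, and assume that some indestructible cardinal above $\mu$ is a limit of indestructible cardinals. Let $1\le\gamma<\mu$. Then there is a generic extension in which the following hold:
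\begin{enumerate}
\item $\mu$ is a strong limit cardinal of cofinality $\omega$.
\item $2^\mu>\mu^{+\gamma}$, so $\sch$ fails at $\mu$.
\item There is a cardinal $\nu<\mu$ of cofinality $\omega$ such that, for $\kappa=\nu^+$, $\ITP(\kappa,\lambda)$ holds for every $\lambda\ge\kappa$.
\end{enumerate}
\end{theo}

\begin{cor}\label{MainCor}
If a Vop\v{e}nka cardinal is consistent, then it is consistent that $\ITP(\kappa)$ holds and $\sch$ fails at a strong limit cardinal above $\kappa$.
\end{cor}

The proof uses that $\kappa$ is the successor of a singular cardinal. It does not decide the case $\kappa=\aleph_2$.

The model is the intersection of a chain $W_0\supseteq W_1\supseteq\cdots$, where $W_n$ is a generic extension of an $n$-th iterated ultrapower. We prove that $\ITP(\kappa)$ holds in $W_0$, and that a thin tree in $W_{n+1}$ has no further branches in $W_n$. Every branch found in $W_0$ then survives to the intersection.

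The description of Prikry extensions as intersections of iterated ultrapowers is due to Bukovsk\'y \cite{Buk77} and Dehornoy \cite{Deh}. For extender-based versions and their use in compactness arguments see \cite{BHU,Hay23}. Our extender is of the kind used in Merimovich's supercompact extender-based Prikry forcing \cite{Mer}. As in those constructions, the generators of the extender are written into generic objects, and this yields the axiom of choice in the intersection. The new ingredients are the way in which this is done and the branch preservation theorem that it permits. We write the generators into a generic for an Easton product, and each coordinate carries a generic counter that delays the writing.

The paper is organized as follows. Section~\ref{Overview} collects preliminaries. Section~\ref{Construction} describes the passage from $W_0$ to $W_1$, and Section~\ref{Branches} proves the branch preservation theorem. In Section~\ref{SCHfails} we show that the intersection is a model of $\zfc$ in which $\sch$ fails, and in Section~\ref{ITPholds} that it satisfies $\ITP(\kappa)$. For standard facts on iterations and lifted embeddings we refer to \cite{Cum,Jech}.

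\section{An overview of thin trees and Easton products}\label{Overview}

\subsection{Thin trees}

\begin{defi}
Let $\kappa$ be regular and uncountable, and let $X$ be a set of ordinals. A \emph{thin tree} on $X$ is a sequence $T=\langle T_x\mid x\in\Pow_\kappa(X)\rangle$ such that each $T_x$ is a nonempty family of fewer than $\kappa$ subsets of $x$, and $t\cap x\in T_x$ whenever $x\s x'$ and $t\in T_{x'}$. A \emph{branch} of $T$ is a set $b\s X$ with $b\cap x\in T_x$ for all $x$. For $y\s X$ we put $T\res y=\langle T_x\mid x\in\Pow_\kappa(y)\rangle$.

The \emph{strong tree property} at $\kappa$ says that every thin tree has a branch. $\ITP(\kappa,\lambda)$ says that, for every thin tree $T$ on $\lambda$ and every choice of nodes $d_x\in T_x$, there is a set $b$ such that $\{x\mid b\cap x=d_x\}$ is stationary. Such a $b$ is a branch of $T$, and is called \emph{ineffable}. $\ITP(\kappa)$ means $\ITP(\kappa,\lambda)$ for all $\lambda\ge\kappa$.
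\end{defi}

From now on $\kappa$ always has the form $\nu^+$, with $\nu$ singular of cofinality $\omega$. The next lemma is a two-cardinal form of an argument of Magidor and Shelah \cite{MS}. The forcing is allowed to collapse $\kappa$.

\begin{lemma}\label{Closed}
Let $T\in V$ be a thin tree on $X$. Suppose that $b\s X$ lies in a countably closed extension of $V$ and that $b\cap x\in T_x$ for all $x\in\Pow_\kappa(X)^V$. Then $b\in V$.
\end{lemma}

\begin{proof}
Work below a condition forcing that $\dot b$ is a counterexample. For a condition $q$, let $T^q_x$ be the set of values of $\dot b\cap x$ forced by extensions of $q$. We claim that for every $q$ and every infinite cardinal $\rho<\nu$ there is $x$ with $|T^q_x|>\rho$.

Suppose not. No condition decides $\dot b$, so every node of $T^q$ has two distinct extensions at some higher level. Hence there is an increasing sequence $\langle x_\alpha\mid\alpha<\rho^+\rangle$ such that every node of $T^q_{x_\alpha}$ has two extensions in $T^q_{x_{\alpha+1}}$. Let $x=\bigcup_\alpha x_\alpha$ and fix $t\in T^q_x$. For each $\alpha$, some node of $T^q_x$ agrees with $t$ on $x_\alpha$ but not on $x_{\alpha+1}$. These $\rho^+$ nodes are distinct, a contradiction.

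Let $\langle\nu_n\mid n<\omega\rangle$ be cofinal in $\nu$. By the claim we can choose conditions $q_s$ and sets $x_s$, for $s\in\bigcup_m\prod_{n<m}\nu_n$, so that the conditions $q_{s^\frown\langle\alpha\rangle}$ extend $q_s$ and force pairwise distinct values for $\dot b\cap x_s$. The set $x=\bigcup_sx_s$ has size at most $\nu$. For $f\in\prod_n\nu_n$, take a lower bound of $\langle q_{f\res m}\mid m<\omega\rangle$ that decides $\dot b\cap x$. This gives $\nu^{\aleph_0}>\nu$ elements of $T_x$, which is impossible.
\end{proof}

\subsection{Easton products}

\begin{defi}
Let $B$ be a set of inaccessible cardinals and $\Lambda$ an ordinal. The elements $c=(\theta,\alpha)$ of $B\times\Lambda$ are called \emph{coordinates}, and $\theta$ is the \emph{height} of $c$. A condition in $\bQ(B,\Lambda)$ is a partial function $p$ on $B\times\Lambda$ such that:
\begin{enumerate}
\item $p(\theta,\alpha)\in\omega\times\theta^{<\omega}$ for all $(\theta,\alpha)\in\dom(p)$;
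\item for every inaccessible $\rho$, fewer than $\rho$ elements of $\dom(p)$ have height at most $\rho$.
\end{enumerate}
The order is reverse inclusion. If $p(c)=(\ell,v)$, we call $\ell$ the \emph{counter} of $p$ at $c$.
\end{defi}

For $\bQ=\bQ(B,\Lambda)$ and $J\s B\times\Lambda$, we write $\bQ\res J$ for the set of conditions with domain contained in $J$. It is a factor of $\bQ$. The factors $\bQ_{\le\theta}$, $\bQ_{>\theta}$, and so on, are obtained by restricting the heights. We identify a generic filter with its union, which is a total function on $B\times\Lambda$.

\begin{lemma}\label{Basic}
Let $\bQ=\bQ(B,\Lambda)$.
\begin{enumerate}
\item $\bQ$ is weakly homogeneous and $\min(B)$-directed closed.
\item If $\theta$ is inaccessible, then $\bQ_{\le\theta}$ is $\theta^+$-cc and $\bQ_{>\theta}$ is $\theta^+$-directed closed.
\item If $\theta$ is Mahlo, then $\bQ_{<\theta}$ is $\theta$-cc and $\bQ_{\ge\theta}$ is $\theta$-directed closed.
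\item If $F$ is generic and $q\in\bQ$, then the result of overwriting $F$ with $q$ is generic and yields the same extension.
\end{enumerate}
\end{lemma}

\begin{proof}
The closure properties are immediate, and the chain conditions follow from the usual $\Delta$-system arguments for Easton products. Permuting the possible values at each coordinate gives automorphisms that witness homogeneity. For (4), the function $F\res\dom(q)$ is a condition. So the automorphism exchanging $F(c)$ and $q(c)$, for $c\in\dom(q)$, belongs to the ground model.
\end{proof}

We shall use Easton's lemma in the following form, which is what its standard proof gives (see \cite[Lemma 15.19]{Jech}).

\begin{lemma}\label{Easton}
Let $\rho$ be regular and uncountable, let $\bP_0$ be $\rho$-cc, and let $\bP_1$ be $\rho$-closed. Given $p\in\bP_1$ and fewer than $\rho$ many $\bP_0\times\bP_1$-names for members of a ground model set, there are $p'\le p$ in $\bP_1$ and a set $S$ with $|S|<\rho$ such that $(1,p')$ forces all these names to belong to $S$.
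\end{lemma}

\subsection{Term forcing}

Given a $\bP$-name $\dot\bR$ for a poset, Laver's \emph{term poset} consists of the names for elements of $\dot\bR$, where $a\le a'$ means that the trivial condition forces $a\le a'$.

\begin{lemma}\label{Term}
Let $\bP$ be countably closed, let $\dot\bR$ be forced to be $\rho$-directed closed with $\rho>\omega$ regular, and let $\bA$ be the term poset. Then $\bA$ is $\rho$-directed closed, the identity is a projection from $\bP\times\bA$ to $\bP*\dot\bR$, and the quotient is countably closed.
\end{lemma}

\begin{proof}
The first two assertions are standard \cite{Cum}. Let $H$ be generic for $\bP*\dot\bR$, and let $\langle(p_n,a_n)\mid n<\omega\rangle$ be a sequence of members of $H$ that is decreasing in $\bP\times\bA$. Since $\bP*\dot\bR$ is countably closed, the sequence lies in $V$ and has a lower bound $(p,\dot r)\in H$. Let $a$ name $\dot r$ if $\dot r$ is a lower bound of the $a_n$, and some lower bound of the $a_n$ otherwise. Then $(p,a)\in H$ is a lower bound in $\bP\times\bA$.
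\end{proof}

\section{The main construction}\label{Construction}

Hereafter $V$, $\mu$ and $\gamma$ are as in Theorem~\ref{Main}.

\subsection{The extender}

\begin{notation}
For $\alpha\le\mu$, let $\delta(\alpha)$ be the least indestructible limit of indestructible cardinals above $\alpha$. Let $B(\alpha)$ be the set of indestructible cardinals in $(\alpha,\delta(\alpha))$, and let $\Lambda(\alpha)=\delta(\alpha)^{+\gamma+1}$. All of this is computed in $V$. We write $\delta$, $B$, $\Lambda$ for the values at $\mu$, and put $I=B\times\Lambda$.
\end{notation}

Note that $B(\alpha)$ is cofinal in $\delta(\alpha)$ and contains none of its limit points.

Fix an elementary embedding $e\colon V_{\Lambda+\omega}\to V_\Theta$ with critical point $\mu$ and $e(\mu)>\Lambda$. Put $\mu'=e(\mu)$ and $\delta'=\sup e[\delta]$. Let $E$ be the extender consisting of the ultrafilters $\{A\s V_\xi\mid a\in e(A)\}$, for $\xi<\delta$ and $a\in V_{e(\xi)}$. Let $i\colon V\to N$ be the ultrapower by $E$.

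\begin{prop}\label{Extender}
$N$ is well-founded and the following hold.
\begin{enumerate}
\item $i\res V_\delta=e\res V_\delta$, $i(\delta)=\delta'$ and $V_{\delta'}\s N$.
\item Every element of $N$ has the form $i(f)(a)$, where $\dom(f)$ is an ordinal $\xi<\delta$ and $a<i(\xi)$.
\item $N$ is closed under ${<}\delta$-sequences.
\item $\delta(\alpha)<\mu$ for all $\alpha<\mu$. The images under $i$ of the functions $\delta(\cdot)$, $B(\cdot)$, $\Lambda(\cdot)$ on $\mu$ take the values $\delta$, $B$, $\Lambda$ at $\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
The ranges of countably many functions with domains in $V_\delta$ have fewer than $\delta$ elements in total. So a descending sequence of ordinals in the ultrapower could be represented by functions in $V_\delta$, and $e$ would turn it into a true descending sequence. For (1), the map $[a,f]\mapsto e(f)(a)$, for $f\in V_\delta$, is an isomorphism from $i(V_\delta)$ onto $V_{\delta'}$. For (2), use a bijection between $\delta$ and $V_\delta$.

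For (3), let $\rho<\delta$. A sequence $\langle i(f_\alpha)(a_\alpha)\mid\alpha<\rho\rangle$ can be computed from $i(\langle f_\alpha\mid\alpha<\rho\rangle)$, $i\res\rho$ and $\langle a_\alpha\mid\alpha<\rho\rangle$. The last two lie in $V_{\delta'}$, because $\delta'$ has cofinality $\delta$.

For (4), indestructibility is a $\Pi_2$ property. It therefore passes down to $V_\rho$ for inaccessible $\rho$, and it passes up from $V_\theta$ to $V$ for supercompact $\theta$. So $V_\mu$ is correct about it, and $V_{\mu'}$ is correct about it up to and including $\delta$. Now use $V_\mu\prec V_{\mu'}$.
\end{proof}

\subsection{The forcing and the ground model}

Fix an indestructible $\chi$ with $\gamma<\chi<\mu$. A \emph{stage} is an inaccessible $\alpha\in(\chi,\mu)$ such that $\delta(\beta)<\alpha$ for all $\beta<\alpha$.

\begin{defi}
$\bP$ is the Easton support iteration of length $\mu$ that forces with $\bQ(B(\alpha),\Lambda(\alpha))$ at each stage $\alpha$ and is trivial elsewhere. We let $\bQ$ be $\bQ(B,\Lambda)$ as computed in the extension by $\bP$, and $\bS=\bP*\dot\bQ$.
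\end{defi}

The poset $\bS$ is $\chi$-directed closed and $\delta$-cc. It preserves the inaccessibility of $\mu$, and by Easton's lemma it preserves the members of $B$ and of each $B(\alpha)$, for $\alpha$ a stage. By Proposition~\ref{Extender}, $i(\bP)=\bS*\dot\bP_{\mathrm{tail}}$. This iteration is the same in $N$ and in $V$, and its tail is $\Lambda^+$-directed closed.

Let $\bQ'$ be $\bQ(i(B),i(\Lambda))$ \emph{as computed in the extension of $V$} by $i(\bP)$. Let $\bA$ be the term poset for $\dot\bP_{\mathrm{tail}}*\dot\bQ'$ over $\bS$, and put
\[\bC=\bA\times\Col(\Lambda,\delta').\]
This forcing is $\Lambda$-directed closed. Let $C$ be $\bC$-generic over $V$, let $K$ be its $\bA$-component, and set $M_0=V[C]$. The indestructible cardinals up to $\delta$ remain indestructible in $M_0$.

Since $\bC$ is $\delta$-closed, $i[C]$ generates an $N$-generic filter $C'$, and $i$ extends to
\[i\colon M_0\to M_1=N[C'].\]
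This is the ultrapower of $M_0$ by $E$, and clauses (2) and (3) of Proposition~\ref{Extender} hold for $M_0$ and $M_1$. In $M_0$, fix a function $s$ on $I$ such that $s(\theta,\cdot)$ maps $\Lambda$ onto $i(\theta)$ for each $\theta\in B$. Then
\begin{equation}\label{Generators}
M_1=\{i(f)(s(c))\mid f\in M_0,\ c\in I\}.
\end{equation}

\subsection{Generics for $i(\bS)$}

Let $G*h$ be $\bS$-generic over $M_0$. Interpreting the terms in $K$ gives a filter $G_{\mathrm{tail}}*F$ that is generic for $\bP_{\mathrm{tail}}*\dot\bQ'$ over $V[G][h]$. Put $G'=G*h*G_{\mathrm{tail}}$. Since $C'$ adds no subsets of $\mu'$, the filter $G'$ is generic over $M_1$. So, within $M_0[G][h]$, we can extend $i$ to
\[i\colon M_0[G]\to M_1[G'].\]
Call a set \emph{small} if it has size less than $\delta$. We record three facts.
\begin{enumerate}
\item[(A)] $M_1[G']$ is closed under ${<}\delta$-sequences in $M_0[G][h]$, because $\bS$ is $\delta$-cc.
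\item[(B)] $M_1[G']$ and $N[G']$ have the same ${<}\delta'$-sequences of ordinals. This follows by elementarity, since $M_0[G]$ and $V[G]$ have the same ${<}\delta$-sequences.
\item[(C)] Let $Y\in V$. In $M_1[G']$ and in its $\delta'$-cc extensions, every subset of $i(Y)$ of size less than $\delta'$ is contained in $i(y)$ for some small $y\s Y$ in $V$.
\end{enumerate}
For (C), cover the set by some $i(f)(a)$, where $f\in M_0[G]$ has a small domain and small values. Then cover the union of the values of $f$ by a small set in $V$.

\begin{lemma}\label{Lift}
Let $u\in M_0[G][h]$ be a partial function on $i(I)$ such that $u\res i(J)\in i(\bQ)$ for every small $J\s I$ in $V$. Let $F_u$ be the result of overwriting $F$ with $u$.
\begin{enumerate}
\item $F_u$ is $i(\bQ)$-generic over $M_1[G']$.
\item Let $\kappa<\mu$ be the successor of a singular cardinal of cofinality $\omega$, and let $Y$ be an ordinal. Suppose that $T\in M_1[G'][F_u]$ is a thin tree on $i(Y)$ and that $b\in M_0[G][h]$ is a branch of $T$. Then $b\cap i(y)\in M_1[G'][F_u]$ for every small $y\s Y$ in $M_0[G]$.
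\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J\s I$ be small and in $V$. The models $V[G']$ and $N[G']$ have the same bounded subsets of $\delta'$. Hence $i(\bQ)\res i(J)=\bQ'\res i(J)$, and this poset belongs to $N[G']$ and has size less than $\delta'$ there. The function $F\res i(J)$ is generic for it over $V[G']$, hence over $N[G']$, and hence over $M_1[G']$ by (B). By Lemma~\ref{Basic}(4), so is $F_u\res i(J)$, and the two give the same extension of $N[G']$. Finally, $i(\bQ)$ is $\delta'$-cc in $M_1[G']$, so by (C) each of its maximal antichains lies in some $i(\bQ)\res i(J)$.

(2) Enlarging $y$, we may assume $y\in V$. The tree $T\res i(y)$ is coded by a subset of a set of size less than $\delta'$ in $N[G']$. By the $\delta'$-cc, (B) and (C), there is a small $J\in V$ with
\[T\res i(y)\in N[G'][F_u\res i(J)]=N[G'][F\res i(J)]\s V[G'][F\res i(J)].\]
Call the last model $U$. The models $U$, $M_1[G'][F_u]$ and $M_0[G][h]$ all have the same $\kappa$-sequences of ordinals as $V[G]$. So $T\res i(y)$ is a thin tree in $U$. Each step in the chain
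\[U\s V[G'][F]\s V[G][h][K]\s M_0[G][h]\]
is a countably closed extension, the second one by Lemma~\ref{Term}. Lemma~\ref{Closed} therefore gives $b\cap i(y)\in U$. A nice $\bQ'\res i(J)$-name for this set in $V[G']$ is coded by a bounded subset of $\delta'$, so it belongs to $N[G']$. Hence $b\cap i(y)\in N[G'][F_u\res i(J)]$.
\end{proof}

We apply the lemma to two functions. The first is
\[m=\bigcup\{i(p)\mid p\in\bQ,\ p\s h\}.\]
For small $J$, the restriction $m\res i(J)$ is the union of the fewer than $\delta$ conditions $i(p)$ with $p\in\bQ\res J$ and $p\s h$. It is a condition, by (A) and the $\mu'$-directed closure of $i(\bQ)$. So $i$ extends to an elementary embedding
\begin{equation}\label{Honest}
i\colon M_0[G][h]\to M_1[G'][F_m].
\end{equation}
This embedding will be used only in Lemma~\ref{Chang}. The generic that we use for the construction is a different one.

\begin{notation}
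For $p\in\bQ$, let $p^+$ be obtained from $p$ by adding $1$ to every counter. Let $p^-$ be obtained by subtracting $1$ from every nonzero counter.
\end{notation}

\begin{defi}\label{Twist}
Start with the function $\bigcup\{i(p^-)\mid p\in\bQ,\ p\s h\}$. For each $c\in I$ such that $h(c)$ has the form $(0,v)$, change the value at $i(c)$ to
\[(0,\ i(v)^\frown\langle s(c)\rangle).\]
Let $u$ be the resulting function, and put $h'=F_u$.
\end{defi}

As for $m$, the restriction to $i(J)$ of the function we started with is a condition. We changed it at fewer than $\delta$ points of its domain, so $u\res i(J)\in i(\bQ)$ by (A). Thus Lemma~\ref{Lift} applies, and $G'*h'$ is $i(\bS)$-generic over $M_1$. The purpose of the counters is the following property:
\begin{equation}\label{Delay}
\text{if } p\in\bQ \text{ and } p^+\s h, \text{ then } i(p)\s h'.
\end{equation}
Indeed $(p^+)^-=p$, and no counter of $h$ on $\dom(p)$ is zero, so no value of $i(p)$ was changed.

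\subsection{The choice of $\kappa$}

Let $\mathrm{Ch}(\sigma,\nu)$ be the following consequence of Chang's conjecture $(\sigma^+,\sigma)\twoheadrightarrow(\nu^+,\nu)$:
\begin{quote}
If $\mathcal F\s\Pow(\sigma)$, and $|\{b\cap x\mid b\in\mathcal F\}|\le\nu$ for every $x\s\sigma$ of size at most $\nu$, then $|\mathcal F|\le\sigma$.
\end{quote}
Let $\mathcal N$ be the set of all $\nu<\mu$ of cofinality $\omega$ that are limit points of $B(\alpha)$ for some stage $\alpha$. The next proof adapts Hayut's derivation of instances of Chang's conjecture \cite{Hay17}.

\begin{lemma}\label{Chang}
In $M_0[G]$ there are $\nu\in\mathcal N$ and a stationary set $\Sigma\s\delta$ such that every $\sigma\in\Sigma$ is a limit point of $B$ of cofinality $\omega$ and $\Vdash_\bQ\mathrm{Ch}(\sigma,\nu)$.
\end{lemma}

\begin{proof}
Let $\sigma<\delta$ be a limit point of $B$ of cofinality $\omega$. We show that in $M_0[G][h]$ there is $\nu\in\mathcal N$ with $\mathrm{Ch}(\sigma,\nu)$. This suffices, since $\bQ$ is weakly homogeneous and $|\mathcal N|<\delta$.

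Suppose that for each $\nu\in\mathcal N$ we have a counterexample, listed without repetitions as $\langle b^\nu_\beta\mid\beta<\sigma^+\rangle$. Apply the embedding \eqref{Honest} to this family of lists. Since $\sigma\in i(\mathcal N)$, the image has an entry $\langle b_\beta\mid\beta<i(\sigma^+)\rangle$ at $\sigma$. In $M_1[G'][F_m]$, these sets have at most $\sigma$ traces on any set of size at most $\sigma$. Let
\[x=\{i(f)(\sigma)\mid f\in M_0[G][h],\ f\colon\mathcal N\to\theta\text{ for some }\theta\in B\cap\sigma\}.\]
As $\bQ$ is $\mu^+$-closed, there are only $\theta$ functions from $\mathcal N$ to such a $\theta$. So $x$ has size at most $\sigma$, and by (A) it belongs to $M_1[G'][F_m]$ and has size at most $\sigma$ there.

Let $\beta\ne\beta'$ be below $\sigma^+$, and put $f(\nu)=\min(b^\nu_\beta\mathbin\triangle b^\nu_{\beta'})$. Then $b_{i(\beta)}$ and $b_{i(\beta')}$ differ at $i(f)(\sigma)$. This point belongs to $x$, because $i(\sigma)=\sup i[B\cap\sigma]$ and we may truncate $f$. So there are $\sigma^+$ traces on $x$, a contradiction.
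\end{proof}

Fix such $\nu$ and $\Sigma$. For the rest of the paper, $\kappa$ is $\nu^+$ as computed in $M_0[G]$.

\section{No new branches}\label{Branches}

\begin{theo}\label{NoNew}
Let $h$ be $\bQ$-generic over $M_0[G]$, and let $T\in M_1[G'][h']$ be a thin tree. Every branch of $T$ in $M_0[G][h]$ belongs to $M_1[G'][h']$.
\end{theo}

Throughout this section the ground model is $M_0[G]$, in which $\delta$ is supercompact, and $\Vdash$ refers to $\bQ$. We use the symbols $i$ and $h'$ also for their $\bQ$-names.

We may assume that $T$ is a tree on $i(Y)$ for an ordinal $Y$, and that $\emptyset$ belongs to every level. Then $T$ is the interpretation by $h'$ of $i(\tau)(a)$, where $\tau=\langle\tau_z\mid z<\xi\rangle$, $\xi<\delta$ and $a<i(\xi)$. We may take each $\tau_z$ to be a name for a thin tree on $Y$ with $\emptyset$ in every level. Towards a contradiction, let $r_0\in\bQ$ force that $\dot b$ is a branch of the interpretation of $i(\tau)(a)$ and that $\dot b\notin M_1[G'][h']$.

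For small $y\s Y$, let $\sigma_y$ be the least $\sigma\in\Sigma$ with $\sigma\ge|y|$ and $\sigma\ge\xi$. By Lemma~\ref{Chang}, each $\tau_z\res y$ is forced to have at most $\sigma_y$ branches. Fix names
\[\dot A^y=\langle\dot A^y_\eta\mid\eta<\sigma_y\rangle\]
that are forced to list the branches of all the trees $\tau_z\res y$, $z<\xi$, possibly with repetitions. For $S\s\sigma_y$, let $\varphi(y,S)$ be the statement
\[\text{``there is }\eta\in i(S)\text{ such that }\dot b\cap i(y)=(i(\dot A^y)_\eta)^{h'}\text{''}.\]
By Lemma~\ref{Lift}(2) and the elementarity of $i$,
\begin{equation}\label{AllIndices}
r_0\Vdash\varphi(y,\sigma_y)\qquad\text{for every small }y\s Y.
\end{equation}

Say that a condition $r$ is \emph{$\theta$-quiet} if all its counters at heights above $\theta$ are nonzero. Suppose that $r$ is $\theta$-quiet, that $r_{>\theta}$ is its part in $\bQ_{>\theta}$, and that $p\le(r_{>\theta})^-$ in $\bQ_{>\theta}$. Then $r\cup p^+$ is a $\theta$-quiet extension of $r$, and by \eqref{Delay} it forces $i(p)\s h'$.

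The first step bounds the size of $S$ independently of $y$.

\begin{lemma}\label{Bound}
There is $\theta\in B$ with the following property. For every small $y\s Y$ there are a $\theta$-quiet $r\le r_0$ and a set $S\s\sigma_y$ of size at most $\theta$ such that $r\Vdash\varphi(y,S)$.
\end{lemma}

\begin{proof}
Suppose not, and for each $\theta\in B$ fix a counterexample $y(\theta)$. There are fewer than $\delta$ subsets of $\sigma_{y(\theta)}$, and $\bQ$ is $\delta$-cc. So there is $\theta^*\in B$ above $\theta$ and $|y(\theta)|$ such that each statement $\varphi(y(\theta),S)$ is decided by a maximal antichain of $\bQ$ contained in $\bQ_{\le\theta^*}$.

Choose $\sigma\in\Sigma$ above $\xi$ and above the heights used by $r_0$, and closed under $\theta\mapsto\theta^*$. Choose $\langle\theta_k\mid k<\omega\rangle$ in $B$, cofinal in $\sigma$, with $r_0\in\bQ_{\le\theta_0}$ and $\theta_{k+1}\ge\theta_k^*$. Put $y_k=y(\theta_k)$ and $y=\bigcup_ky_k$. Then $\sigma_y\le\sigma$. We build a decreasing sequence $\langle r_k\mid k<\omega\rangle$ such that $r_k$ is $\theta_k$-quiet and
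\[r_{k+1}\Vdash\neg\varphi(y,\sigma_y\cap\theta_k).\]

Suppose that $r_k$ is given. For $\eta\in\sigma_y\cap\theta_k$, the set $\dot A^y_\eta\cap y_k$ is forced to occur in the list $\dot A^{y_k}$. By Lemmas~\ref{Basic}(2) and~\ref{Easton}, there are $p\le((r_k)_{>\theta_k})^-$ in $\bQ_{>\theta_k}$ and $S\s\sigma_{y_k}$ of size at most $\theta_k$ such that
\[p\Vdash\forall\eta\in\sigma_y\cap\theta_k\ \exists\eta'\in S\ \ \dot A^y_\eta\cap y_k=\dot A^{y_k}_{\eta'}.\]
The condition $r'=r_k\cup p^+$ is $\theta_k$-quiet and forces $i(p)\s h'$. Applying $i$ to the last display, we see that $r'$ forces
\[\varphi(y,\sigma_y\cap\theta_k)\rightarrow\varphi(y_k,S).\]
By the choice of $y_k$, the condition $r'$ does not force $\varphi(y_k,S)$. So it is compatible with some $q\in\bQ_{\le\theta_k^*}$ that forces $\neg\varphi(y_k,S)$. Put $r_{k+1}=r'\cup q$.

The union of the $r_k$ is a condition. Since $i(\sigma_y)=\bigcup_ki(\sigma_y\cap\theta_k)$, it forces $\neg\varphi(y,\sigma_y)$. This contradicts \eqref{AllIndices}.
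\end{proof}

The second step replaces the lists $\dot A^y$ by a single small set of names.

\begin{lemma}\label{Glue}
There are $r_\infty\le r_0$ and a small set $\mathcal D$ of $\bQ$-names for subsets of $Y$ such that, for every small $y_0\s Y$,
\[r_\infty\Vdash\exists\dot D\in i(\mathcal D)\ \ \dot b\cap i(y_0)=\dot D^{h'}\cap i(y_0).\]
\end{lemma}

\begin{proof}
Let $j\colon M_0[G]\to M^*$ witness that $\delta$ is $(|Y|+\Lambda)$-supercompact, and put $y^*=j[Y]$. Let $\theta$ be as in Lemma~\ref{Bound}. By elementarity, in $M^*$ there are a $\theta$-quiet $r^*\le j(r_0)$ in $j(\bQ)$ and a set $S^*$ of size at most $\theta$ such that $r^*$ forces the $j$-image of $\varphi$ for the pair $(y^*,S^*)$. Let $\dot A^*$ be the value at $y^*$ of the $j$-image of $y\mapsto\dot A^y$.

We regard $j(\bQ)$ as a forcing over $M_0[G]$. It is the product of $j(\bQ)_{<\delta}=\bQ(B,j(\Lambda))$, which is $\delta$-cc, and $j(\bQ)_{\ge\delta}$, which is $\delta$-closed. Moreover, $p\mapsto j(p)$ is an isomorphism from $\bQ$ onto the factor $j(\bQ)\res j[I]$, and the complementary factor is countably closed.

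Let $g^*$ be any $j(\bQ)$-generic over $M_0[G]$, and let $g$ be the induced $\bQ$-generic. Then $j$ extends to $j\colon M_0[G][g]\to M^*[g^*]$. For $\eta\in S^*$, put
\[D_\eta=\{\beta\in Y\mid j(\beta)\in(\dot A^*_\eta)^{g^*}\}.\]
The set $(\dot A^*_\eta)^{g^*}$ is a branch of $j(\tau_z^g)\res y^*$ for some $z<j(\xi)=\xi$. For $x\in\Pow_\kappa(Y)$ we have $j(x)=j[x]\s y^*$, and the level of $j(\tau_z^g)$ at $j(x)$ is $\{j[t]\mid t\in(\tau_z^g)_x\}$. Hence $D_\eta\cap x\in(\tau_z^g)_x$. By Lemma~\ref{Closed}, $D_\eta\in M_0[G][g]$. So $D_\eta=\dot D^g$ for some nice $\bQ$-name $\dot D$.

By Lemma~\ref{Easton}, there are $p^*\le(r^*_{\ge\delta})^-$ in $j(\bQ)_{\ge\delta}$ and a small set $\mathcal D$ of nice $\bQ$-names such that $p^*$ forces every $D_\eta$ to equal $\dot D^g$ for some $\dot D\in\mathcal D$. Let $y_0\s Y$ be small. Then $j(y_0)=j[y_0]$ and $j(\mathcal D)=j[\mathcal D]$, so in $M^*$
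\begin{equation}\label{Cover}
p^*\Vdash_{j(\bQ)}\forall\eta\in S^*\ \exists\dot D\in j(\mathcal D)\ \ \dot A^*_\eta\cap j(y_0)=\dot D\cap j(y_0).
\end{equation}

Let $r_\infty\in\bQ$ be such that $j(r_\infty)=r^*\res j[I]$. Then $r_\infty\le r_0$. Given $r\le r_\infty$ and a small $y_0$, it suffices to find $r'\le r$ that forces the conclusion for $y_0$. Since $r^*$ is $\theta$-quiet, $j(r)\cup r^*\cup(p^*)^+$ is a condition in $j(\bQ)$. This condition, together with $y^*$, $S^*$ and $p^*$, witnesses in $M^*$ the $j$-image of the following statement:
\begin{quote}
There are $r'\le r$, a small $y\supseteq y_0$, a set $S$ and $p\in\bQ$ such that $p^+\s r'$, $r'\Vdash\varphi(y,S)$, and
\[p\Vdash\forall\eta\in S\ \exists\dot D\in\mathcal D\ \ \dot A^y_\eta\cap y_0=\dot D\cap y_0.\]
\end{quote}
So this statement holds in $M_0[G]$. By \eqref{Delay}, $r'$ forces $i(p)\s h'$. Hence it forces that each $(i(\dot A^y)_\eta)^{h'}$ with $\eta\in i(S)$ agrees on $i(y_0)$ with some $\dot D^{h'}$, $\dot D\in i(\mathcal D)$. Since $r'$ also forces $\varphi(y,S)$, it is as required.
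\end{proof}

\begin{proof}[Proof of Theorem~\ref{NoNew}]
Take a generic $h\supseteq r_\infty$ and let $b=\dot b^h$. The family $\{\dot D^{h'}\mid\dot D\in i(\mathcal D)\}$ belongs to $M_1[G'][h']$ and has size less than $\delta'$ there. By (C), there is a small $y_1\s Y$ such that distinct members of this family differ on $i(y_1)$. Let $D$ be the member that agrees with $b$ on $i(y_1)$. By Lemma~\ref{Glue}, $D$ agrees with $b$ on $i(y_0)$ for every small $y_0\supseteq y_1$. These sets cover $i(Y)$, so $b=D\in M_1[G'][h']$. This contradicts the choice of $r_0$.
\end{proof}

\section{$\sch$ fails}\label{SCHfails}

\subsection{The intersection model}

Let $\langle M_n,i_{mn}\mid m\le n\le\omega\rangle$ be the iteration of $M_0$ by $E$ and its images. The limit $M_\omega$ is well-founded by the usual minimal counterexample argument. Write $j_n=i_{n\omega}$, and let $\mu_n$, $\delta_n$, $\Lambda_n$, $I_n$, $s_n$, $\bS_n$ be the images under $i_{0n}$ of $\mu$, $\delta$, $\Lambda$, $I$, $s$, $\bS$. Put
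\[\mu_\omega=j_0(\mu)=\sup_n\mu_n,\qquad\delta_\omega=j_0(\delta).\]
We have $\mu_n<\delta_n<\Lambda_n<\mu_{n+1}$. By induction on $n$, using Proposition~\ref{Extender}(2), every set of size less than $\delta_n$ in $M_n$ is contained in $i_{0n}(y)$ for some small $y\in M_0$. In particular,
\begin{equation}\label{SmallCover}
\text{for }n\le\omega,\text{ every element of }M_n\text{ lies in }i_{0n}(y)\text{ for some small }y\in M_0.
\end{equation}

Let $G_0*h_0=G*h$. Given an $\bS_n$-generic $G_n*h_n$ over $M_n$, carry out the construction of $G'*h'$ in $M_n[G_n][h_n]$, using the images under $i_{0n}$ of $E$, $K$ and $s$. The result $G_{n+1}*h_{n+1}$ is $\bS_{n+1}$-generic over $M_{n+1}$.

\begin{defi}
$W_n=M_n[G_n][h_n]$, and $W=\bigcap_{n<\omega}W_n$.
\end{defi}

We have $M_\omega\s W_{n+1}\s W_n$. By (A), $W_{n+1}$ is closed under ${<}\delta_n$-sequences in $W_n$, and therefore so is $W$. The maps $i_{n,n+1}$ extend to elementary embeddings $M_n[G_n]\to M_{n+1}[G_{n+1}]$ that fix $\kappa$. Theorem~\ref{NoNew} thus holds at every step with the same $\kappa$, and induction on $n$ gives the following.

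\begin{prop}\label{Descend}
If $T\in W$ is a thin tree, then every branch of $T$ in $W_0$ belongs to $W$.
\end{prop}

The tail $\langle M_m,j_m,G_m*h_m\mid m\ge n\rangle$ of the construction is definable in $W_n$. So an object belongs to $W$ whenever it has a definition that gives the same result from every tail. This applies to the rank initial segments of $W$. Hence $W$ is almost universal, and since it is closed under the G\"odel operations, it is an inner model of $\mathsf{ZF}$ \cite[Theorem 13.9]{Jech}. For the same reason, the axioms hold with $M_\omega$ as an additional predicate.

\subsection{The axiom of choice}

Let $c\in j_0(I)$. For all large $n$ we have $c=j_n(c_n)$ for some $c_n\in I_n$. Write $h_n(c_n)=(\ell_n,v_n)$. By Definition~\ref{Twist}, the counters $\ell_n$ decrease until they reach $0$, and from then on
\[j_{n+1}(v_{n+1})=j_n(v_n)^\frown\langle j_{n+1}(s_n(c_n))\rangle.\]
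Let $\rec(c)$ be the union of the $j_n(v_n)$ for large $n$. It is an $\omega$-sequence of ordinals, and up to a shift of indices it has a common tail with $\langle j_{n+1}(s_n(c_n))\rangle_n$. Every tail of the construction defines the same function $\rec$, so $\rec\in W$.

\begin{lemma}\label{Sequences}
There is a class function $\Phi$, definable in $W$ from $\rec$, such that every $\omega$-sequence of elements of $M_\omega$ in $W_0$ equals $\Phi(w)$ for some $w\in M_\omega$.
\end{lemma}

\begin{proof}
Let $J\s I$ be small and in $M_0$. The function $\{(i(c),s(c))\mid c\in J\}$ belongs to $M_1$. By \eqref{Generators}, it equals $i(g)(s(c^*))$ for some $g\in M_0$ and $c^*\in I$. Put
\[z_n=j_0(g)\bigl(j_{n+1}(s_n(i_{0n}(c^*)))\bigr).\]
Apply $i_{0n}$ to the statement that defines $g$ and $c^*$, and then apply $j_{n+1}$ to the resulting equations in $M_{n+1}$. This gives
\begin{equation}\label{Decode}
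z_n(j_n(c))=j_{n+1}(s_n(c))\qquad\text{for all }c\in i_{0n}(J).
\end{equation}
The sequence $\langle z_n\mid n<\omega\rangle$ can be computed from $j_0(g)$, $\rec(j_0(c^*))$, an integer shift and finitely many ordinals.

Consider the finite terms built from constants $j_0(a)$, for $a\in M_0$, by function application and by symbols for the functions $z_n$. We claim that for every $x\in M_\omega$ there is a term whose value is $x$ for all sufficiently large small $J$. We prove this for $x=j_n(\bar x)$ by induction on $n$. For $n=0$, use a constant. If $\bar x\in M_{n+1}$, then by \eqref{Generators} we have $\bar x=i_{n,n+1}(f)(s_n(c))$ with $f\in M_n$ and $c\in I_n$. By \eqref{SmallCover}, $c\in i_{0n}(J)$ for all sufficiently large $J$. For such $J$, equation \eqref{Decode} gives
\[x=j_n(f)\bigl(z_n(j_n(c))\bigr),\]
and the induction hypothesis applies to $j_n(f)$ and $j_n(c)$.

Now let $\langle x_k\mid k<\omega\rangle\in W_0$ be a sequence of elements of $M_\omega$. Choose a term for each $x_k$. Since $\bS$ is countably closed, a single $J\in M_0$ works for all of them. For the same reason, the sequence of terms is the image under $j_0$ of an element of $M_0$, so it belongs to $M_\omega$. Let $w$ code this sequence together with $j_0(g)$, $j_0(c^*)$, the shift and the finitely many ordinals. Let $\Phi$ be the absolute operation that computes the $z_n$ from $w$ and $\rec$ and then evaluates the terms.
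\end{proof}

\begin{prop}
$W$ is a model of $\zfc$.
\end{prop}

\begin{proof}
Let $\Xi$ be the set of all sequences $\langle w_n\mid n<\omega\rangle$ of conditions in $j_0(\bS)$ such that $w_n\in j_n[G_n*h_n]$ for all but finitely many $n$. All the models $W_n$ have the same $\omega$-sequences of such conditions, so $\Xi\in W$.

Let $X\in W$ be a set of ordinals. The set $X_n=\{\beta\mid j_n(\beta)\in X\}$ belongs to $W_n$, so it has an $\bS_n$-name $\dot X_n\in M_n$. Every ordinal is in the range of $j_n$ for all large $n$. Hence $\beta\in X$ if and only if there is $\langle w_n\mid n<\omega\rangle\in\Xi$ such that
\[w_n\Vdash_{j_0(\bS)}\beta\in j_n(\dot X_n)\qquad\text{for all but finitely many }n.\]
So $X$ is computed in $W$ from $\Xi$ and $\langle j_n(\dot X_n)\mid n<\omega\rangle$. By Lemma~\ref{Sequences}, it is computed from $\Xi$, $\rec$ and one element of $M_\omega$, by an operation that does not depend on $X$.

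It follows that in $W$ the power set of every ordinal is a surjective image of a set in $M_\omega$, and so can be well-ordered. Over $\mathsf{ZF}$, this implies the axiom of choice \cite[Theorem 9.1]{JechAC}.
\end{proof}

\subsection{Cardinal arithmetic}

We use the following theorem of Bukovsk\'y \cite{Buk73}; see also \cite{FFS}. Let $M$ be an inner model of $W$, both satisfying $\zfc$, and let $\rho$ be regular and uncountable in $M$. Suppose that for every function $f\in W$ from an ordinal into the ordinals there is a function $H\in M$ with $f(\beta)\in H(\beta)$ and $|H(\beta)|^M<\rho$ for all $\beta\in\dom(f)$. Then $W$ is a set-generic extension of $M$ by a $\rho$-cc forcing.

\begin{prop}\label{Generic}
$W$ is a $\delta_\omega$-cc generic extension of $M_\omega$.
\end{prop}

\begin{proof}
Given $f$, the partial function $f_n=\{(\beta,\zeta)\mid f(j_n(\beta))=j_n(\zeta)\}$ belongs to $W_n$. Since $\bS_n$ is $\delta_n$-cc, there is a function $H_n\in M_n$, with values of size less than $\delta_n$, such that $f_n(\beta)\in H_n(\beta)$ for all $\beta\in\dom(f_n)$. For each $\beta\in\dom(f)$, we then have $f(\beta)\in j_n(H_n)(\beta)$ for all large $n$.

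By \eqref{SmallCover}, there is a small $y\in M_0$ such that $j_n(H_n)\in j_0(y)$ for all $n$. In $M_\omega$, let $H(\beta)$ be the union of those sets $H'(\beta)$, for functions $H'\in j_0(y)$, that have size less than $\delta_\omega$. Then $H$ is as required in Bukovsk\'y's theorem.
\end{proof}

\begin{prop}\label{Arithmetic}
In $W$, the cardinal $\mu_\omega$ is a strong limit of cofinality $\omega$, and $2^{\mu_\omega}>\mu_\omega^{+\gamma}$.
\end{prop}

\begin{proof}
Each $\mu_n$ is inaccessible in $W_n$. Since $W$ is closed under ${<}\delta_n$-sequences in $W_n$, it is inaccessible in $W$, and $\langle\mu_n\mid n<\omega\rangle\in W$. This gives the first assertion.

For $\beta<j_0(\Lambda)$, the ordinal $j_n^{-1}(\beta)$ is defined for all large $n$ and is less than $\Lambda_n<\mu_\omega$. Let $[\beta]$ be the set of sequences in ${}^\omega\mu_\omega$ that eventually agree with $\langle j_n^{-1}(\beta)\rangle_n$. These sets are nonempty and pairwise disjoint, and the map $\beta\mapsto[\beta]$ belongs to $W$. By Proposition~\ref{Generic}, the cardinals of $M_\omega$ from $\delta_\omega$ on are cardinals in $W$. So, in $W$,
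\[2^{\mu_\omega}\ge j_0(\Lambda)=\delta_\omega^{+\gamma+1}>\mu_\omega^{+\gamma}.\qedhere\]
\end{proof}

\section{$\ITP(\kappa)$ holds}\label{ITPholds}

It remains to prove $\ITP(\kappa)$ in $W_0$. We follow the argument of Hachtman and Sinapova \cite{HS20} for successors of limits of supercompact cardinals. As in \cite{Ineff}, the cardinals converging to $\nu$ are now only generically supercompact. Let $\alpha$ be the stage such that $\nu$ is a limit point of $B(\alpha)$.

\begin{lemma}\label{GenericUF}
Let $\theta\in B(\alpha)\cap\nu$, and let $Z\in W_0$ be cofinal in $\Pow_\kappa(X)$. There is a countably closed extension $W^*$ of $W_0$ in which the following hold.
\begin{enumerate}
\item Every subset of $W_0$ of size less than $\theta$ is covered by a set in $W_0$ of size less than $\theta$.
\item There is an ultrafilter $\mathcal U$ on $\Pow(Z)^{W_0}$ that contains $\{x'\in Z\mid x\s x'\}$ for each $x\in Z$ and is closed under intersections of sequences in $W_0$ of length less than $\theta$.
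\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar\bQ$ be the forcing at stage $\alpha$, and write
\[\bS=\bP_\alpha*(\bar\bQ_{<\theta}\times\bar\bQ_{\ge\theta})*\dot\bS',\]
where $\dot\bS'$ is forced to be $\theta$-directed closed. Apply Lemma~\ref{Term} first to $\dot\bS'$ over $\bP_\alpha*\bar\bQ$, and then to $\bar\bQ_{\ge\theta}$ over $\bP_\alpha$. This gives a countably closed extension of $W_0$ of the form
\[W'=M_0[A][G\res\alpha][\bar h],\]
where $A$ is generic over $M_0$ for a $\theta$-directed closed forcing and $\bar h$ is generic for $\bar\bQ_{<\theta}$.

By indestructibility, and since $|\bP_\alpha|<\theta$, the cardinal $\theta$ is supercompact in $M_0[A][G\res\alpha]$. Let $k$ be an embedding of this model witnessing $\lambda$-supercompactness, for some $\lambda\ge|Z|+\Lambda(\alpha)$. Since $B(\alpha)\cap\theta$ is bounded in $\theta$, we have
\[k(\bar\bQ_{<\theta})=\bQ(B(\alpha)\cap\theta,\,k(\Lambda(\alpha))).\]
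This poset is $\theta$-cc, and it is the product of $k[\bar\bQ_{<\theta}]$ and a countably closed poset. Force over $W'$ with the second factor to obtain $W^*$. In $W^*$ the embedding $k$ extends to $W'$.

The model $W^*$ is obtained from $M_0$ by a $\theta$-closed forcing followed by a $\theta$-cc forcing. This gives (1). The same covering holds in $W'$, so $Z$ is $\theta$-directed under inclusion in $W'$. The target model of $k$ contains $k[Z]$, which has size less than $k(\theta)$ there. Hence $k[Z]$ has an upper bound $x^*\in k(Z)$. Put $\mathcal U=\{Z'\in\Pow(Z)^{W_0}\mid x^*\in k(Z')\}$.
\end{proof}

\begin{prop}\label{ITPinW0}
$\ITP(\kappa)$ holds in $W_0$.
\end{prop}

\begin{proof}
Work in $W_0$. Let $T$ be a thin tree on $X$, with $T_x=\{t^x_\zeta\mid\zeta<\nu\}$, and let $d_x\in T_x$ for each $x$.

The forcing $\bC\times\bS$ is $\chi$-directed closed, so $\chi<\nu$ is supercompact. Let $j$ witness that it is $|\Pow_\kappa(X)|$-supercompact. Put $z^*=\bigcup j[\Pow_\kappa(X)]$, and say that a property holds for \emph{almost all} $z\in\Pow_\kappa(X)$ if its $j$-image holds of $z^*$. This defines a countably complete ultrafilter with two further properties:
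\begin{enumerate}
\item[(a)] It contains every club $\mathcal C$, because $z^*$ is the union of $j[\mathcal C]$, a directed subset of $j(\mathcal C)$ of size less than $j(\kappa)$.
\item[(b)] If $\beta(z)\in z$ for almost all $z$, then there is $x\in\Pow_\kappa(X)$ such that $\beta(z)\in x$ for almost all $z$. This follows from the definition of $z^*$.
\end{enumerate}

Since $\nu$ has cofinality $\omega$, there are $\rho<\nu$ and a cofinal $Z\s\Pow_\kappa(X)$ such that, for every $x\in Z$,
\begin{equation}\label{Narrow}
d_z\cap x\in L_x:=\{t^x_\zeta\mid\zeta<\rho\}\qquad\text{for almost all }z.
\end{equation}

\begin{claim}
There is a family $\mathcal B$ of fewer than $\nu$ subsets of $X$ such that, for every $x\in\Pow_\kappa(X)$ and almost all $z$, the set $d_z$ agrees on $x$ with a member of $\mathcal B$.
\end{claim}

\begin{proof}[Proof of claim]
Choose $\theta\in B(\alpha)$ with $\rho<\theta<\nu$, and take $W^*$ and $\mathcal U$ from Lemma~\ref{GenericUF}. Say that $\zeta<\rho$ \emph{settles} at $x$ with value $t\in T_x$ if
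\[\{x'\in Z\mid x\s x'\text{ and }t^{x'}_\zeta\cap x=t\}\in\mathcal U.\]
If $\zeta$ settles at $x$, then it settles at every subset of $x$, with coherent values. If it settles at every $x\in\Pow_\kappa(X)^{W_0}$, then the union $b_\zeta$ of the values belongs to $W_0$, by Lemma~\ref{Closed}. Otherwise, fix $x_\zeta$ at which it does not settle. By Lemma~\ref{GenericUF}(1), in $W_0$ there are a family $\mathcal B$ of fewer than $\theta$ subsets of $X$ that contains all the $b_\zeta$, and a set $x_0\in\Pow_\kappa(X)$ that includes all the $x_\zeta$.

It suffices to consider $x\in Z$ with $x_0\s x$. Let $L$ be the set of those $t\in L_x$ that are not of the form $b\cap x$ with $b\in\mathcal B$. No $\zeta<\rho$ settles at $x$ with a value in $L$. By the completeness of $\mathcal U$, there is $x'\supseteq x$ in $Z$ such that $t^{x'}_\zeta\cap x\notin L$ for all $\zeta<\rho$. Applying \eqref{Narrow} to both $x$ and $x'$, we get $d_z\cap x\in L_x\setminus L$ for almost all $z$.
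\end{proof}

Choose $x_1\in\Pow_\kappa(X)$ on which distinct members of $\mathcal B$ differ. For almost all $z$, there is a unique $b^z\in\mathcal B$ that agrees with $d_z$ on $x_1$. Suppose that $d_z\ne b^z\cap z$ for almost all $z$, and let $\beta(z)\in z$ be a point of difference. By (b), there is $x\supseteq x_1$ such that $\beta(z)\in x$ for almost all $z$. Then, for almost all $z$, no member of $\mathcal B$ agrees with $d_z$ on $x$. This contradicts the claim.

So $d_z=b^z\cap z$ for almost all $z$, and by (a) the set of such $z$ is stationary. Since $|\mathcal B|<\kappa$, a single $b\in\mathcal B$ equals $b^z$ on a stationary subset of it. This $b$ is an ineffable branch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The model $W$ is closed under ${<}\delta$-sequences in $W_0$. So $\kappa=\nu^+$ in $W$, and the two models have the same $\Pow_\kappa(\lambda)$ for every $\lambda$. Let $T$ be a thin tree on $\lambda$ in $W$, and let $\langle d_x\mid x\in\Pow_\kappa(\lambda)\rangle\in W$ be a choice of nodes. By Proposition~\ref{ITPinW0}, there is an ineffable branch $b\in W_0$. By Proposition~\ref{Descend}, $b\in W$. Every club of $W$ is a club in $W_0$, so $b$ is ineffable in $W$. Thus $W\models\ITP(\kappa)$.

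Together with Propositions~\ref{Generic} and~\ref{Arithmetic}, this shows that $M_\omega$ has a generic extension satisfying (1)--(3) with $j_0(\mu)$ in place of $\mu$. Since $j_0\colon M_0\to M_\omega$ is elementary and fixes $\gamma$, the model $M_0$ has a generic extension satisfying (1)--(3). Finally, $M_0$ is a generic extension of $V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{MainCor}]
Let $\Omega$ be a Vop\v{e}nka cardinal. Then $V_\Omega$ has a proper class of extendible cardinals, and each of them is a supercompact limit of supercompact cardinals. There is a single function on $\Omega$ that restricts to a Laver function on every supercompact cardinal of $V_\Omega$ \cite{Apt}. Laver's iteration \cite{Lav} along this function makes all these cardinals indestructible in $V_\Omega$.

Brooke-Taylor \cite{BT} proved that $\Omega$ remains Vop\v{e}nka after any Easton support iteration of length $\Omega$ whose iterands have size less than $\Omega$ and, for each $\rho<\Omega$, are eventually $\rho$-directed closed. Laver's iteration is of this kind. So the new $V_\Omega$ again has a proper class of extendible cardinals, and it satisfies the hypotheses of Theorem~\ref{Main}.
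\end{proof}

In our model $\nu$ is not a strong limit, and $\mu$ is a limit of inaccessible cardinals. Lemmas~\ref{Closed} and~\ref{Chang} both use that $\kappa$ is the successor of a singular cardinal of cofinality $\omega$. The following is therefore not settled here.

\begin{question}
Can $\sch$ fail above a successor of a regular cardinal with $\ITP$? In particular, is $\ITP(\aleph_2)$ consistent with a failure of $\sch$?
\end{question}

\end{document}
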